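\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qq}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\title{Detecting equivalences by periodic homotopy groups of large height}
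\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a map of simply-connected finite CW-complexes is a $p$-local equivalence if it is rationally surjective on $\pi_2$ and is a $v_n$-periodic equivalence for all $n$ in a sufficiently long finite interval. The interval may begin at any height. This follows from a classification of the periodic equivalences between arbitrary finite-dimensional complexes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Whitehead's theorem, equivalences of CW-complexes can be recognized on homotopy groups. Chromatic homotopy theory sorts the $p$-primary part of these groups into periodic families, and one can ask which of the families are needed for the purpose.

Fix a prime $p$. For $n\geq 1$, the periodicity theorem \cite{HS} provides a finite $p$-torsion complex $V$ of type $n$ with a $v_n$ self-map $v\colon \Sigma^eV\to V$. The \emph{$v_n$-periodic homotopy groups} of a pointed space $X$ are obtained from $\pi_*\Map_*(V,X)$ by inverting $v$. A map inducing an isomorphism on them is a \emph{$v_n$-equivalence}. Equivalently, it is inverted by the Bousfield--Kuhn functor $\Phi_n$ \cite{Kuhn}. A $v_0$-equivalence is a rational equivalence. Call $f\colon X\to Y$ \emph{simple} if its homotopy fiber is connected with abelian fundamental group and $\pi_1X$ acts trivially on the homotopy groups of the fiber. Our starting point is the main result of \cite{BHM}.

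\begin{thm}[Barthel--Heuts--Meier]\label{thm:BHM}
A simple map of nilpotent finite complexes which is a $v_n$-equivalence for all $n\geq 0$ is a $p$-local equivalence.
\end{thm}

The proof climbs the Moore--Postnikov tower, and its $n$th step uses all of the heights $0,\dots,n$. The reason is that in general one needs all of these heights to pass from periodic homotopy to Morava $K$-theory $K(n)$. This comparison is due to Bousfield \cite{Bou} and has been sharpened by Barkan, Heuts and Shi, who also explain why the lower heights cannot be left out of it \cite{BHS}.

We show that any finite set of heights can nevertheless be left out of the Whitehead theorem, at the cost of a condition on $\pi_1$ and $\pi_2$. We also dispense with simplicity, nilpotence and finite type.

\begin{defn}
A space or spectrum $X$ is \emph{$d$-bounded} if $H_j(X;\F_p)=0$ for $j>d$.
\end{defn}

\begin{thm}\label{thm:main}
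For all $d,m\geq 1$ there is an integer $N=N(p,d,m)\geq m$ with the following property. Let $f\colon X\to Y$ be a map of pointed connected spaces with $d$-bounded universal covers, and let $F$ be the homotopy fiber of the induced map of universal covers. Then the following are equivalent:
\begin{enumerate}
\item $f$ is a $v_n$-equivalence for $m\leq n\leq N$;
\item $f$ is a $v_n$-equivalence for all $n\geq 1$;
\item $\pi_jF$ is uniquely $p$-divisible for all $j\geq 2$.
\end{enumerate}
If they hold, then $\pi_1F=\coker(\pi_2f)$ has no $p$-torsion and $\dim_{\F_p}(\pi_1F/p)\leq d$.
\end{thm}

So after passing to universal covers and completing at $p$, the only such maps are fibrations with fiber a $p$-complete torus. This gives a Whitehead theorem for arbitrary fundamental groups.

\begin{cor}\label{cor:general}
Let $f$ be a map of connected CW-complexes of dimension at most $d$ which is a $v_n$-equivalence for $m\leq n\leq N(p,d,m)$, for some $m\geq1$. Assume one of the following:
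\begin{enumerate}
\item[(a)] $\pi_jf\otimes\Q$ is an isomorphism for all $j\geq2$;
\item[(b)] the higher homotopy groups of both spaces are finitely generated, and $\pi_2f$ has finite cokernel.
\end{enumerate}
Then $\pi_jf\otimes\Z_{(p)}$ is an isomorphism for all $j\geq 2$, and the kernel of $\pi_1f$ has no element of order $p$.
\end{cor}

\begin{cor}\label{cor:nilpotent}
Let $f$ be a map between the $p$-localizations of two connected nilpotent finite complexes of dimension at most $d$, and let $m\geq 1$. Then $f$ is an equivalence if and only if it is a $v_n$-equivalence for $m\leq n\leq N(p,d,m)$, the map $\pi_1f$ is surjective with finite kernel, and $\pi_2f$ has finite cokernel.
\end{cor}

Corollary~\ref{cor:nilpotent} contains Theorem~\ref{thm:BHM}. Each of its three low-dimensional conditions is needed, as the degree $p$ map of $S^1$, the map $S^1\to *$ and the Hopf map $S^3\to S^2$ show. The spaces $K(\Z/p,j)$ with $j\geq 2$ show that Theorem~\ref{thm:main} fails without boundedness. Moreover $N$ has to grow with $d$, since a suspension of type $n+1$ has no periodic homotopy in heights at most $n$ \cite[\S4.6]{Bou}.

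The case $Y=*$ is a chromatic form of the theorem of Serre and McGibbon--Neisendorfer \cite{MN} that a finite-dimensional space has infinitely many nonzero homotopy groups if it is simply-connected and not mod $p$ acyclic.

\begin{cor}\label{cor:serre}
Let $X$ be simply-connected and $d$-bounded, with $\widetilde H_*(X;\F_p)\neq0$. Then $X$ has nonzero $v_n$-periodic homotopy groups for infinitely many $n$.
\end{cor}

\begin{rem}
One would like to replace the interval $[m,N]$ by an arbitrary infinite set of heights, or by a single height that is large compared with $d$. We can neither prove nor disprove these statements. Our argument also gives no explicit value for $N$.
\end{rem}

The proof trades the missing heights for a mapping space. If $V$ has type $m$, then $\Map_*(V,F)$ has no periodic homotopy below height $m$, whatever $F$ is. This space need not be bounded, but in Section~\ref{sec:morava} we show that its fundamental group mod $p$ is still visible in $K(n)$-homology for large $n$. In Section~\ref{sec:periodic} we play this off against a theorem of Hopkins, Ravenel and Wilson \cite{HRW}. We then descend from $V$ to a Moore space, using the Kahn--Priddy theorem \cite{KP} and the Sullivan conjecture as proved by Miller \cite{Miller}. The descent exploits an incompatibility between infinite loop spaces and finite-dimensional spaces, other forms of which are due to McGibbon \cite{McG} and Levy \cite{Levy}. Section~\ref{sec:proof} treats the two lowest homotopy groups and finishes the proof.

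\subsection*{Conventions}
Spaces are pointed and have the homotopy type of CW-complexes. We write $Z^\circ$ for the basepoint component of $Z$ and $Z^V$ for $\Map_*(V,Z)$. Chains, homology and cohomology have coefficients in $\F_p$ unless others are shown. The Moore space $S^{j-1}\cup_pe^j$ is denoted by $M^j$. For $j\geq3$ there is an exact sequence
\[
0\to \pi_jZ/p\to [M^j,Z]\to (\pi_{j-1}Z)[p]\to 0 .
\]
We give $B=B\Z/p$ its usual cell structure, with one cell in each dimension, and write $B_k$ for the $k$-skeleton. Finally, $\cF(d)$ is the class of homotopy fibers of maps between simply-connected $d$-bounded spaces. Every $F\in\cF(d)$ is connected and simple.

\section{Morava $K$-theory of mapping spaces}\label{sec:morava}

This section proves the following result, in which periodic homotopy plays no role.

\begin{prop}\label{prop:hurewicz}
Let $d\geq1$ and let $K$ be a finite complex. There is an $n_0$ such that for all $n\geq n_0$ and all $F\in\cF(d)$, the space $W=F^{M^5\wedge K}$ has injective Hurewicz map
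\[
\pi_1W/p\longrightarrow K(n)_1W .
\]
\end{prop}

We will detect $\pi_1W/p$ by a stable map to a bounded spectrum, obtained from iterated Eilenberg--Moore towers. The difficulty is that these towers need not converge once $K$ is large compared with the connectivity of $F$. Our treatment is modelled on Dwyer's exotic convergence theorem \cite{DwyerExotic} and on Mandell's use of cochain algebras \cite{Mandell}, arranged so as to avoid finite type hypotheses.

For a fiber sequence $Z'\to Z\to D$, the geometric cobar construction gives a tower
\[
T_s=\Tot_s\Sigma^\infty_+(Z\times D^\bullet)
\]
of spectra under $\Sigma^\infty_+Z'$. The spectrum $T_s$ is a finite extension of the spectra $\Sigma^{-j}\Sigma^\infty(Z_+\wedge D^{\wedge j})$ with $0\leq j\leq s$. Suppose $D$ is connected. Put $\Lambda=C_*\Omega D$, let $I$ be its augmentation ideal, and let $I^{(s)}$ be the $s$-fold derived tensor power of $I$ over $\Lambda$. Then $C_*(Z\times D^\bullet)$ is the resolution of the $\Lambda$-module $C_*Z'$ by the monad $\F_p\otimes_\Lambda-$, so there are compatible cofiber sequences
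\begin{equation}\label{eq:adams}\tag{$*$}
I^{(s+1)}\otimes_\Lambda C_*Z'\to C_*Z'\to C_*T_s .
\end{equation}

\begin{thm}[Dwyer \cite{Dwyer}]\label{thm:dwyer}
If $D$ is connected and $\pi_1D$ acts nilpotently on every $H_qZ'$, then $H_qZ'\to\{H_qT_s\}_s$ is a pro-isomorphism for every $q$.
\end{thm}

The hypothesis holds if $D$ is simply-connected. It also holds if all three spaces are connected and $Z$ and $D$ are nilpotent \cite[II.4, II.5]{BK}.

In order to iterate, we need a category in which such towers live. Let $\mathrm{Sp}^+$ be the $\infty$-category of bounded below spectra, of size less than a fixed sufficiently large cardinal, and put
\[
\cE=\mathrm{Ind}\big((\mathrm{Sp}^+)^{\mathrm{op}}\big).
\]
This is a stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We write $\one$ for its unit and $T^\vee$ for the object defined by $T\in\mathrm{Sp}^+$. For an $\F_p$-vector space $G$, the functor $T^\vee\mapsto \mathrm{map}(T,HG)$ extends to a colimit-preserving functor from $\cE$ to spectra. We denote its $(-q)$th homotopy group by $H^q(-;G)$, so that
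\[
H^q(\colim_\alpha T_\alpha^\vee;G)=\colim_\alpha\Hom(H_qT_\alpha,G)
\]
for filtered colimits. A map in $\cE$ is an \emph{$H$-equivalence} if it induces an isomorphism on $H^*(-;G)$ for every $G$. The K\"unneth theorem gives
\[
H^q(E\otimes T^\vee;G)\cong\bigoplus_iH^{q-i}\big(E;H^i(T;G)\big),
\]
first for $E$ of the form $S^\vee$, when the sum is finite, and then for all $E\in\cE$. Hence $H$-equivalences are closed under tensor products as well as colimits.

Augmented commutative algebras in $\cE$ form a pointed $\infty$-category with colimits. The cofiber of $R\to R'$ is $R'\qq R=R'\otimes_R\one$, and the suspension functor is $\Br R=\one\otimes_R\one$. More generally, we can form the tensor $V\odot R$ with a finite pointed complex $V$. This construction preserves cofiber sequences in each variable, and $S^1\odot R=\Br R$. Relative tensor products are realizations of bar constructions, so passage to cofibers preserves $H$-equivalences.

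\begin{defn}
A map $g$ of augmented commutative algebras in $\cE$ is a \emph{bar equivalence} if $\Br g$ is an $H$-equivalence.
\end{defn}

Bar equivalences include the $H$-equivalences and satisfy two-out-of-three. They are preserved by passage to cofibers, because $\Br$ commutes with cofibers.

A pointed space $Z$ has an associated augmented commutative algebra $A(Z)=(\Sigma^\infty_+Z)^\vee$. A fiber sequence $Z'\to Z\to D$ gives a comparison map
\[
A(Z)\qq A(D)\simeq\colim_sT_s^\vee\longrightarrow A(Z'),
\]
which is an $H$-equivalence in the situation of Theorem~\ref{thm:dwyer}. The next two lemmas show that in the cases we need, the failure of convergence disappears after one more bar construction.

\begin{lem}\label{lem:aspherical}
If $\pi$ is a nilpotent group of finite $p$-power exponent, then $\one\to\Br A(K(\pi,1))$ is a bar equivalence.
\end{lem}

\begin{proof}
For a central extension $\pi'\to\pi\to\pi''$, Theorem~\ref{thm:dwyer} gives an $H$-equivalence
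\[
A(K(\pi,1))\qq A(K(\pi'',1))\to A(K(\pi',1)).
\]
Applying $\Br$ twice shows that the claim for $\pi'$ and $\pi''$ implies the claim for $\pi$. We may therefore assume that $\pi$ is an $\F_p$-vector space, possibly of infinite dimension.

Put $R=\Br A(K(\pi,1))=\colim_s T_s^\vee$, where $T_s$ is the tower of $\pi\to *\to K(\pi,1)$. Here $\Lambda=\F_p[\pi]$. A basis of $\pi$ identifies it with $\F_p[t_\alpha]/(t_\alpha^p)$, and we grade it by giving each $t_\alpha$ weight $1$. The complex $I^{(s+1)}$ is connective and concentrated in weights greater than $s$. By \eqref{eq:adams}, it follows that $C_*T_s$ is connective, that $H_0T_s=\Lambda/I^{s+1}$, and that $H_qT_s$ lies in weights greater than $s$ for $q>0$. On the other hand, $C_*T_s$ is an extension of the complexes
\[
I^{(j)}\otimes_\Lambda\F_p\simeq(I\otimes_\Lambda\F_p)^{\otimes j},\qquad 0\leq j\leq s.
\]
The group $H_q(I\otimes_\Lambda\F_p)=\Tor^\Lambda_{q+1}(\F_p,\F_p)$, for $q\geq 0$, lies in weights at most $p(q+1)$. So $H_qT_s$ lies in weights at most $p(q+s)$. Thus $H_qT_{s'}\to H_qT_s$ is zero if $q>0$ and $s'\geq p(q+s)$.

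Consequently $H^*(R^{\otimes k};G)$ is concentrated in degree $0$. The algebra map $R\to A(\pi)$ identifies it with
\[
\Pol(\pi^k,G)=\colim_s\Hom\big((\Lambda/I^s)^{\otimes k},G\big),
\]
the group of functions $\pi^k\to G$ all of whose differences of sufficiently high order vanish. Since $\Br R$ is the realization of $R^{\otimes\bullet}$, we obtain
\[
H^{-q}(\Br R;G)\cong\pi_qP,\qquad P=\Pol(\pi^\bullet,G),
\]
where the simplicial structure comes from the cobar construction $\pi^\bullet$ on the pointed set $\pi$. Both face maps $P_1\to P_0=G$ are evaluation at $0$, so $\pi_0P=G$.

It remains to see that $\pi_qP=0$ for $q>0$. Every $G$ is a retract of a product of copies of $\F_p$, so we may assume it is such a product, regarded as a ring. By the Leibniz rule for differences, $P$ is then a simplicial ring under pointwise multiplication, and $x^p=x$ for all $x$. The identity of the pointed simplicial set $(P,0)$ thus factors through the diagonal $P\to P^{\wedge p}$. This diagonal is zero on $\pi_q$, because $S^q\to(S^q)^{\wedge p}$ is null.
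\end{proof}

\begin{lem}\label{lem:fiber}
Let $Z'\to Z\to D$ be a fiber sequence with $Z^\circ$ and $D^\circ$ nilpotent. Suppose the image of $\pi_1Z$ is normal in $\pi_1D$, with quotient $\pi$ of finite $p$-power exponent. Then $A(Z)\qq A(D)\to A(Z')$ is a bar equivalence.
\end{lem}

\begin{proof}
For any space $Z$, the map $A(Z)\to A(Z^\circ)$ is the projection of a product of two algebras onto one factor. It is therefore an equivalence after applying $\Br$.

Let $D'\to D^\circ$ be the covering with group $\pi$. The map $Z^\circ\to D^\circ$ lifts to $D'$, and the lift has fiber $Z'^\circ$. It suffices to show that each of the maps
\[
A(Z)\qq A(D)\to A(Z^\circ)\qq A(D^\circ)\to A(Z^\circ)\qq A(D')\to A(Z'^\circ)
\]
is a bar equivalence. For the first this follows from the preceding paragraph, and for the third from Theorem~\ref{thm:dwyer}. The second belongs to a cofiber sequence
\[
A(D')\qq A(D^\circ)\to A(Z^\circ)\qq A(D^\circ)\to A(Z^\circ)\qq A(D').
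\]
Theorem~\ref{thm:dwyer} for $D'\to D^\circ\to K(\pi,1)$ gives an $H$-equivalence $A(D^\circ)\qq A(K(\pi,1))\to A(D')$ under $A(D^\circ)$. On cofibers we get an $H$-equivalence $\Br A(K(\pi,1))\to A(D')\qq A(D^\circ)$. By Lemma~\ref{lem:aspherical}, the first term of the displayed cofiber sequence is bar equivalent to $\one$, which proves the claim.
\end{proof}

\begin{lem}\label{lem:mapping}
Let $X\to Y$ be a map of simply-connected spaces with fiber $F$, and let $V=M^4\wedge K$ for a finite complex $K$. Then the natural map $V\odot\big(A(X)\qq A(Y)\big)\to A(F^V)$ is a bar equivalence.
\end{lem}

\begin{proof}
Call a finite complex $U$ \emph{good} if $U\odot A(X)\to A(X^U)$ is a bar equivalence for every simply-connected $X$. The spaces $(X^U)^\circ$ are nilpotent \cite[V.5]{BK}. Suppose $U\to U'\to U''$ is a cofiber sequence with $U$ and $U'$ good. Then $U''$ is good, provided that $X^{U''}\to X^{U'}\to X^U$ satisfies the condition of Lemma~\ref{lem:fiber} on fundamental groups.

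The point is good, and $S^1$ is good by Theorem~\ref{thm:dwyer}. The sequence $S^1\xrightarrow{p}S^1\to M^2$ has $\pi=\pi_2X/p$, so $M^2$ is good. The sequence $M^j\to *\to M^{j+1}$ has $\pi=[M^{j+1},X]$, of exponent dividing $p^2$, so every $M^j$ is good. The complex $V=M^3\wedge\Sigma K$ is built from a point by attaching finitely many cones on spaces $M^j$ with $j\geq3$. For these, $\pi_1X^{M^j}$ is abelian of exponent dividing $p^2$. Hence $V$ is good.

Taking cofibers, we find that $V\odot(A(X)\qq A(Y))\to A(X^V)\qq A(Y^V)$ is a bar equivalence. Since $\pi_1Y^V$ is abelian of finite $p$-power exponent, Lemma~\ref{lem:fiber} applies to $F^V\to X^V\to Y^V$ and completes the proof.
\end{proof}

The following observation will be used twice to make bounds uniform.

\begin{rem}\label{rem:wedge}
Let $F_i\in\cF(d)$ be the fibers of a sequence of maps $X_i\to Y_i$ of simply-connected $d$-bounded spaces. The fiber $F$ of $\bigvee X_i\to\bigvee Y_i$ again belongs to $\cF(d)$. Each $F_i$ is a retract of $F$, and $F_i\to F\to F_j$ is null for $i\neq j$. By compactness, a map from a finite complex to $F$ has null projection to all but finitely many $F_i$.
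\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:hurewicz}]
It is enough to find an $n_0$ for each $F$ separately. Indeed, if injectivity failed for spaces $F_i$ at heights $n_i\to\infty$, it would fail at all these heights for the space $F$ of Remark~\ref{rem:wedge}.

So let $F$ be the fiber of a map $X\to Y$ of simply-connected $d$-bounded spaces. Put $V=M^4\wedge K$ and $Z=F^V$, so that $W=\Omega Z$, and let $G=\pi_1W/p=\pi_2Z/p$.

We claim that some class in $H^2(Z;G)$ induces the projection $\pi_2Z\to G$. The obstruction is the first $k$-invariant of $Z^\circ$, with coefficients reduced to $G$. It vanishes because $Z$ is a double loop space \cite{Arl}. To see this directly, note that it is obtained by looping a class in $H^5(K(\pi_1Z,3);G)$ twice. This group is zero for odd $p$. For $p=2$ it consists of the classes $\mathrm{Sq}^2u$ with $|u|=3$, and $\mathrm{Sq}^2$ vanishes in degree $1$.

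The cohomology suspension of our class is an element $y\in H^1(W;G)$ inducing the projection $\pi_1W\to G$. Being a suspension, $y$ comes from the stage $T_1=\mathbb{S}\oplus\Sigma^{-1}\Sigma^\infty Z$ of the tower of $W\to *\to Z$. Hence it comes from $H^1(\Br A(Z);G)$. By Lemma~\ref{lem:mapping} it comes from $H^1(R;G)$, where
\[
R=\Sigma V\odot\big(A(X)\qq A(Y)\big).
\]

The spectra in $\mathrm{Sp}^+$ that are $b$-bounded for some $b$ form a stable subcategory closed under tensor products. The filtered colimits of the corresponding objects $T^\vee$ therefore form a subcategory of $\cE$ closed under colimits and tensor products. It contains $\one$, $A(X)$ and $A(Y)$, and hence $R$. It follows that there are a bounded $T\in\mathrm{Sp}^+$ and a map of spectra $\Sigma^\infty_+W\to T$ along which $y$ is pulled back. In particular, $\pi_1W/p\to H_1T$ is injective.

The homology of $T$ lies in a finite range of degrees, so the Atiyah--Hirzebruch spectral sequence for $K(n)_*T$ collapses for all large $n$. For such $n$, a homotopy class of $T$ that is nonzero in $H_*T$ is nonzero in $K(n)_*T$. Thus $\pi_1W/p\to K(n)_1W\to K(n)_1T$ is injective.
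\end{proof}

\section{Periodic homotopy and mod $p$ homotopy groups}\label{sec:periodic}

We now show that the vanishing of periodic homotopy in a long interval of heights forces the vanishing of ordinary mod $p$ homotopy in a range of degrees.

\begin{prop}\label{prop:moore}
Let $d,m\geq1$ and $j\geq3$. There is an $N$ such that $[M^j,F]=0$ for every $F\in\cF(d)$ with $\Phi_nF=0$ for $m\leq n\leq N$.
\end{prop}

We need three lemmas. The first is the counterpart of Proposition~\ref{prop:hurewicz}, and rests on two known results.
\begin{itemize}
\item[(i)] A map of connected $p$-local nilpotent spaces with $n$-connected fiber is a $K(n)_*$-isomorphism if it is a $v_i$-equivalence for $0\leq i\leq n$. This is contained in \cite[Proposition 3.4]{BHM}, where it is deduced from \cite{Bou}.
\item[(ii)] Let $P$ be a connected double loop space whose homotopy groups are finite $p$-groups, almost all zero. Then $K(n)_*P$ is concentrated in even degrees \cite{HRW}.
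\end{itemize}

\begin{lem}\label{lem:even}
Let $W$ be a triple loop space with $p$-power torsion homotopy groups. If $\Phi_iW=0$ for $1\leq i\leq n$, then the Hurewicz map $\pi_1W\to K(n)_1W$ is zero.
\end{lem}

\begin{proof}
We may assume $W=\Omega^3Z$ is connected. Postnikov sections have no periodic homotopy in positive heights, so $W\to\tau_{\leq n}W$ is a $K(n)_*$-isomorphism by (i). An element $a\in\pi_1W=\pi_4Z$ extends over $S^4\cup_{p^r}e^5$ for some $r$. The composite $S^1\xrightarrow{a}W\to\tau_{\leq n}W$ therefore factors through $P=\tau_{\leq n}\Omega^3(S^4\cup_{p^r}e^5)$, and $K(n)_1P=0$ by (ii).
\end{proof}

Miller's theorem \cite[Theorem C]{Miller} says that $\Map_*(B,X)$ is weakly contractible if $X$ is nilpotent and $d$-bounded. The same then holds for every $F\in\cF(d)$. We need a uniform version for the skeleta of $B$. The use of $\lim^1$ in the proof is borrowed from Emmanouil's characterization of Mittag-Leffler towers \cite{Emm}.

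\begin{lem}\label{lem:miller}
Let $U$ be the suspension of a finite complex and let $d,k\geq1$. There is an $l\geq k$ such that the restriction $[B_l\wedge U,F]\to[B_k\wedge U,F]$ is trivial for all $F\in\cF(d)$.
\end{lem}

\begin{proof}
If not, choose for each $l\geq k$ a space $F_l\in\cF(d)$ and a class $x_l\in[B_l\wedge U,F_l]$ that is nontrivial on $B_k\wedge U$. Form $F$ as in Remark~\ref{rem:wedge}, and regard the $x_l$ as maps to $F$. By Miller's theorem and the Milnor sequence \cite[IX.3]{BK}, the tower of groups $\{[B_l\wedge U,F]\}_l$ has trivial $\lim$ and $\lim^1$. The same is true with any $F_i$ in place of $F$. Triviality of $\lim^1$ gives classes $y_l\in[B_l\wedge U,F]$ with
\[
y_l=x_l\cdot\big(y_{l+1}|_{B_l\wedge U}\big)\qquad(l\geq k).
\]
Project these equations to $F_i$, which kills $x_l$ for $l\neq i$. The images of the $y_l$ with $l>i$ form a compatible system, so they are trivial. Hence $y_i$ projects to $x_i$, and $y_k$ projects to the restriction of $x_i$. Thus $y_k$ has nontrivial projection to every $F_i$, contrary to Remark~\ref{rem:wedge}.
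\end{proof}

The Kahn--Priddy theorem \cite{KP} gives a map $\lambda\colon\Sigma^\infty B\to\mathbb{S}$ such that $\Omega^\infty\Sigma^\infty B\to(\Omega^\infty\mathbb{S})^\circ$ has a section after localization at $p$. (It is often stated for $B\Sigma_p$, which is $p$-locally a stable retract of $B$.) The next lemma is a finite form of the telescopic splitting of the transfer; compare Clausen and Mathew \cite{CM}.

\begin{lem}\label{lem:KP}
Let $U$ be a finite $p$-torsion spectrum and $v\colon\Sigma^eU\to U$ a map with $e>0$. For some $r$ and $k$, the iterate $v^r$ factors through $\lambda\wedge U\colon B_k\wedge U\to U$.
\end{lem}

\begin{proof}
Write $DU$ for the Spanier--Whitehead dual. For large $r$, the source of the adjoint $\Sigma^{re}U\wedge DU\to\mathbb{S}$ of $v^r$ is the suspension spectrum of a simply-connected finite $p$-torsion complex. So this map lifts through $\lambda$, and the lift lands in some skeleton $B_k$.
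\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moore}]
Take any sequence of spaces $F_i\in\cF(d)$ with $\Phi_nF_i=0$ for $m\leq n\leq i$. For a finite suspension $U$, let $\Pi(U)$ be the set of sequences in $\prod_i[U,F_i]$, two sequences being identified if they agree for large $i$. This functor takes Puppe sequences to exact sequences, and $\Pi(U)=0$ means that $[U,F_i]=0$ for all large $i$. Since the sequence is arbitrary, it suffices to prove that $\Pi(M^j)=0$ for all $j\geq3$.

Call a finite complex $V$ \emph{negligible} if $\Pi(\Sigma^jV)=0$ for all large $j$. By the periodicity theorem, we can choose complexes $V_1,\dots,V_m$, with $V_h$ of type $h$, as follows: $V_1$ is a suspension of $M^2$, and $V_{h+1}$ is a suspension of the cofiber of a $v_h$ self-map of $V_h$ of positive degree.

\emph{Step 1: $V_m$ is negligible.}
Fix $j\geq6$ and put $U=M^{j-1}\wedge V_m$ and $W_i=F_i^U$. We have $\Phi_nW_i\simeq DU\wedge\Phi_nF_i$ \cite{Kuhn}. This vanishes for $1\leq n<m$ because $U$ has type $m$, and for $m\leq n\leq i$ by assumption. Let $n_0$ be given by Proposition~\ref{prop:hurewicz} for $K=\Sigma^{j-6}V_m$. For $i\geq n_0$, the map $\pi_1W_i/p\to K(n_0)_1W_i$ is injective by that proposition and zero by Lemma~\ref{lem:even}. As $\pi_1W_i=[M^j\wedge V_m,F_i]$ has finite $p$-power exponent, it vanishes. It contains $[\Sigma^jV_m,F_i]/p$, and $[\Sigma^jV_m,F_i]$ also has finite $p$-power exponent. So this group vanishes as well.

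\emph{Step 2: if $V_{h+1}$ is negligible, so is $V_h$.}
Let $U=\Sigma^jV_h$, with self-map $v\colon\Sigma^eU\to U$. For all sufficiently large $j$, the hypothesis and induction over cells show that
\[
(K\wedge v)^*\colon\Pi(K\wedge U)\to\Pi(K\wedge\Sigma^eU)
\]
is bijective for every finite complex $K$. The same then holds for the iterates of $v$. Fix such a $j$ and let $a\in\Pi(U)$.

Choose $r$ and $k$ by Lemma~\ref{lem:KP}, and then $l$ by Lemma~\ref{lem:miller}. For large $t$, the restriction of $\lambda$ to $B_l$ is represented by a map of spaces $B_l\wedge S^{te}\to S^{te}$. Smashing with $U$ gives
\[
\mu\colon B_l\wedge\Sigma^{te}U\to\Sigma^{te}U.
\]
After increasing $t$, we may assume that the map of spaces $\Sigma^{te}v^r$ factors up to homotopy through the restriction of $\mu$ to $B_k\wedge\Sigma^{te}U$. By surjectivity of $(B_l\wedge v^t)^*$, there is a class $g\in\Pi(B_l\wedge U)$ with
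\[
a\circ v^t\circ\mu=g\circ(B_l\wedge v^t).
\]
By the choice of $l$, the class $g$ vanishes on $B_k\wedge U$. So $a\circ v^t\circ\mu$ vanishes on $B_k\wedge\Sigma^{te}U$, and therefore $a\circ v^{t+r}=0$. Injectivity of $(v^{t+r})^*$ gives $a=0$.

\emph{Step 3: descent in the degree.}
By the first two steps, $\Pi(M^j)=0$ for large $j$. We continue by downward induction, following the idea of \cite{MN}. Let $j\geq3$ and suppose $\Pi(M^{j'})=0$ for all $j'>j$. For $l\geq2$ we have $B_{2l}/B_{2l-2}=M^{2l}$, which gives a cofiber sequence
\[
M^{2l+j-3}\to\Sigma^{j-2}B_{2l-2}\to\Sigma^{j-2}B_{2l}.
\]
Since $2l+j-3>j$, the restriction $\Pi(\Sigma^{j-2}B_{2l})\to\Pi(\Sigma^{j-2}B_2)=\Pi(M^j)$ is surjective for every $l$. For large $l$ it is trivial, by Lemma~\ref{lem:miller} with $U=S^{j-2}$. Hence $\Pi(M^j)=0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to pass from a range of degrees to all degrees, and to control $\pi_1$ and $\pi_2$. The idea is easiest to see in the absolute case, so we treat that first.

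\begin{proof}[Proof of Corollary~\ref{cor:serre}]
Suppose $\Phi_nX=0$ for all large $n$. By Proposition~\ref{prop:moore}, $\pi_2X$ has no $p$-torsion and the higher homotopy groups are uniquely $p$-divisible. So $H_*X\cong H_*K(\pi_2X,2)$ is the divided power algebra on $\pi_2X/p$. This is bounded only if it is trivial.
\end{proof}

The cohomology of a space in $\cF(d)$ need not be bounded. The following lemma takes the place of boundedness. From now on, $r$ denotes a fixed power of $p$ with $r>2d$.

\begin{lem}\label{lem:nil}
If $F\in\cF(d)$ and $z\in H^{2q}F$ with $q\geq1$, then $z^r=0$.
\end{lem}

\begin{proof}
Consider the tower $T_s$ of a defining fiber sequence $F\to X\to Y$. As $Y$ is simply-connected, the homology of $I$ lies in positive degrees. By \eqref{eq:adams}, the class $z$ therefore comes from $T_{2q}$. This spectrum is $(2q+1)d$-bounded, and $(2q+1)d<2qr$. Now
\[
z^r=P^{qr/p}\cdots P^{qp}P^qz,
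\]
where $P^i$ means $\mathrm{Sq}^{2i}$ if $p=2$. So $z^r$ comes from $H^{2qr}T_{2q}=0$.
\end{proof}

\begin{prop}\label{prop:low}
Put $L=\max\{2pr,\,2d(d+1)\}$. Let $F\in\cF(d)$ satisfy $[M^j,F]=0$ for $3\leq j\leq L+1$, and write $\pi=\pi_1F$. Then $\pi$ has no $p$-torsion, $\dim\pi/p\leq d$, and $\pi_jF$ is uniquely $p$-divisible for all $j\geq2$.
\end{prop}

\begin{proof}
Let $F$ be the fiber of a map $X\to Y$ of simply-connected $d$-bounded spaces. By hypothesis $\pi_2F$ has no $p$-torsion, and $\pi_jF$ is uniquely $p$-divisible for $3\leq j\leq L$. We begin with two observations.

First, every map $B_2\to F$ extends to $B_L$. Indeed, $F$ is simple, and the first obstruction is a cellular $3$-cocycle of $B$ with values in $\pi_2F$, that is, an element of $(\pi_2F)[p]=0$. The later obstructions lie in $H^{j+1}(B;\pi_jF)=0$ for $3\leq j<L$.

Second, every map $B_L\to F$ is zero on $H^2$ and on $H^{2p}$. This follows from Lemma~\ref{lem:nil}, because nonzero classes of $B_L$ in these degrees have nonzero $r$th powers.

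\emph{The group $\pi$ has no $p$-torsion.}
An element of order $p$ gives a map $B_2\to F$, and hence a map $B_L\to F$, that is injective on $\pi_1$. Choose a character $\pi\to\Q/\Z$ that is nontrivial on this element. Its first Chern class pulls back to a nonzero class in $H^2B_L$, contradicting the second observation.

It follows that $\pi$ is a filtered colimit of products of lattices with finite groups of order prime to $p$. So $H_*K(\pi,1)$ is the exterior algebra on $\pi/p$, and all Steenrod operations of positive degree vanish on $K(\pi,1)$.

\emph{The group $\pi_2F$ is $p$-divisible.}
Otherwise choose $\varphi\colon\pi_2F\to\F_p$ and $a\in\pi_2F$ with $\varphi(a)=1$. Pushing the first $k$-invariant of $F$ forward along $\varphi$ gives a map from $F$ to the total space of a principal fibration
\[
K(\F_p,2)\to E\to K(\pi,1).
\]
The fundamental class $\iota$ of the fiber is transgressive. So $\iota^p=P^1\iota$ transgresses to zero and is the restriction of a class $z\in H^{2p}E$. Extend $B_2\to S^2\xrightarrow{a}F$ over $B_L$. The resulting map $B_L\to E$ is trivial on $\pi_1$, so it lifts to the fiber, and the lift pulls $\iota$ back to a generator of $H^2B_L$. Thus $z$ has nonzero image in $H^{2p}B_L$, again contradicting the second observation.

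\emph{The dimension of $\pi/p$ is at most $d$.}
Since $\pi$ is the cokernel of $\pi_2X\to\pi_2Y$, there is a canonical map $Y\to K(\pi,2)$. Let $Y_0$ be its fiber, which is simply-connected. The map $X\to Y$ lifts to $Y_0$, and the fiber of the lift is the universal cover $\widetilde F$. Its homotopy groups are uniquely $p$-divisible through degree $L$, so
\begin{equation}\label{eq:range}\tag{$**$}
H_jX\xrightarrow{\ \cong\ }H_jY_0\qquad\text{for }j\leq L.
\end{equation}

Suppose $a_1,\dots,a_{d+1}\in\pi$ are linearly independent mod $p$. They are then independent over $\Z$, as $\pi$ has no $p$-torsion. Let $Y_i$ be the fiber of $Y\to K(\pi/\langle a_1,\dots,a_i\rangle,2)$. We show by induction on $i\leq d+1$ that
\[
H^jY_i=0\qquad\text{for }d-i<j\leq L-2di .
\]
The case $i=0$ follows from \eqref{eq:range}. The map $Y_i\to Y_{i+1}$ is a principal circle fibration; let $x\in H^2Y_{i+1}$ be its mod $p$ Euler class. There is a homomorphism $\pi/\langle a_1,\dots,a_i\rangle\to\F_p$ sending $a_{i+1}$ to $1$, so $x$ is pulled back from $Y$. Hence $x^d=0$. On the other hand, the inductive hypothesis and the Gysin sequence
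\[
H^{j+1}Y_i\to H^jY_{i+1}\xrightarrow{x}H^{j+2}Y_{i+1}
\]
show that $x^d$ is injective on $H^jY_{i+1}$ for $d-i\leq j\leq L-2d(i+1)$. This completes the induction. For $i=d+1$ we obtain $H^0Y_{d+1}=0$, which is absurd.

\emph{The higher homotopy groups.}
We now know that $K(\pi,1)$ is $d$-bounded. The fibration $K(\pi,1)\to Y_0\to Y$ shows that $Y_0$ is $2d$-bounded. Since $L\geq 2d$, the isomorphism \eqref{eq:range} holds in all degrees. So the simply-connected space $\widetilde F$ is mod $p$ acyclic, and all of its homotopy groups are uniquely $p$-divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ as in Proposition~\ref{prop:low}, and choose $N\geq m$ such that the conclusion of Proposition~\ref{prop:moore} holds for all $3\leq j\leq L+1$. Periodic homotopy is unchanged by passage to universal covers, so $f$ is a $v_n$-equivalence if and only if $\Phi_nF=0$. The two propositions show that (1) implies (3) and the assertions about $\pi_1F$. If (3) holds, then $[\Sigma^jV,F]=0$ for every finite $p$-torsion complex $V$ and all large $j$, which gives (2). Clearly (2) implies (1).
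\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:general} and~\ref{cor:nilpotent}]
Let $f\colon X\to Y$ be as in Corollary~\ref{cor:general}. Under either hypothesis $\pi_1F$ is a torsion group, and by Theorem~\ref{thm:main} it has no $p$-torsion. So all homotopy groups of $F$ are uniquely $p$-divisible, and the groups $\pi_jF\otimes\Z_{(p)}$ are rational vector spaces. In case (a) they are rationally trivial, and in case (b) they are finitely generated over $\Z_{(p)}$. Either way they vanish, and $\pi_jf\otimes\Z_{(p)}$ is an isomorphism for $j\geq2$.

Suppose the kernel of $\pi_1f$ contains a subgroup of order $p$, and let $X'$ be the corresponding covering space of $X$. Then $f$ lifts to $X'\to\widetilde Y$. Together with the classifying map $X'\to B$, this gives a map $X'\to\widetilde Y\times B$ over $B$. On fibers it is the homology isomorphism $\widetilde X\to\widetilde Y$, so it is itself a homology isomorphism. This is impossible, because $X'$ is $d$-bounded. Corollary~\ref{cor:general} follows.

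The conditions of Corollary~\ref{cor:nilpotent} are clearly necessary. For sufficiency, the argument for case (b) applies. Indeed, the universal covers are $d$-bounded and the higher homotopy groups are finitely generated over $\Z_{(p)}$. A subgroup of order $p$ in the localization of a finitely generated nilpotent group lifts to the group itself, so $X'$ is the $p$-localization of a covering of a $d$-dimensional complex and is again $d$-bounded. Thus $f$ is an isomorphism on $\pi_j$ for $j\geq2$, and the kernel of $\pi_1f$ is a finite $p$-group with no element of order $p$. As $\pi_1f$ is surjective, $f$ is an equivalence.
\end{proof}

\end{document}
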